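\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zn}{\mathcal{Z}_n}

\begin{document}

\title[Decompounding discrete distributions]{Decompounding discrete
distributions: An elementary proof of posterior contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Compound Poisson process; Hoeffding's inequality; L\'evy measure;
Non-parametric Bayesian estimation; Posterior contraction rate}

\begin{abstract}
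Consider a compound Poisson process with positive integer jumps, sampled at
$n$ equidistant times. Gugushvili, Mariucci and van der Meulen showed that if
the true L\'evy measure has a finite, unknown support, then the posterior under
a Gamma--Dirichlet prior contracts around it at rate $\log^{\gamma}n/\sqrt n$
for every $\gamma>1$. We give a short, self-contained proof of this theorem.
It rests on two facts: a fixed number of probabilities of the compound
distribution controls the whole estimation error, and raising the L\'evy
measure by a total mass of $1/n$ can lower the likelihood of any sample by a
factor of at most $e$. The only probabilistic tool needed is Hoeffding's
inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem formulation}

Let $X=(X_t:t\ge0)$ be a compound Poisson process (CPP) whose jumps arrive
with intensity $\la>0$ and whose sizes follow a distribution $p=(p_k)$ on
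$\N=\{1,2,\ldots\}$. Its L\'evy measure is the non-negative sequence
$\nu=\la p$, so that $\la=\sum_k\nu_k$. We observe the increments
$Z_i=X_i-X_{i-1}$, $i=1,\ldots,n$, and collect them in the vector $\Zn$. They
are independent, with common probability mass function
\begin{equation}\label{eq:comp}
q_\nu(k)=e^{-\la}\sum_{j=0}^{\infty}\frac{\nu^{*j}(k)}{j!},
\qquad k\in\N_0 .
\end{equation}
Here $\nu^{*j}$ is the $j$-fold convolution of $\nu$, and $\nu^{*0}$ is the
unit mass at zero. Decompounding is the problem of recovering $\nu$ from $\Zn$.

\subsection{Approach and results}

The main theorem of \citet{gmm20} gives the rate at which a non-parametric
posterior for $\nu$ concentrates around a true L\'evy measure $\nu_0$ supported
in $\{1,\ldots,d\}$, where $d$ is unknown. We prove this theorem anew, starting
from two observations about \eqref{eq:comp}.

Firstly, the $d+1$ numbers $q_\nu(0),\ldots,q_\nu(d)$ determine
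$\nu_1,\ldots,\nu_d$ and the total mass $\la$. They therefore also determine
the mass that $\nu$ places beyond $d$, which is exactly the $\ell_1$-error on
the remaining coordinates. However large the dimension of the prior, we need to
monitor only $d+1$ empirical frequencies.

Secondly, $e^{\la}q_\nu$ is increasing in $\nu$. Restricting the prior to
measures slightly \emph{above} $\nu_0$ thus gives a lower bound on the
denominator in Bayes' formula that holds for every sample.

Together these yield a finite-sample inequality for an arbitrary prior,
Proposition~\ref{prop:basic}. The theorem then follows from a lower bound on
the prior probability of a cube.

\subsection{Related literature}

The only earlier proof of the theorem known to us is the original one. It
passes from $\nu$ to $q_\nu$ through a series expansion in the convolution
algebra $\ell_1$, due to \citet{buchmann03}, and then applies the general
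contraction theorem of \citet{ghosal00}. This requires a sieve, an entropy
bound, a bound on the prior mass outside the sieve, and the prior mass of a
Kullback--Leibler neighbourhood. These in turn rely on inequalities, adapted
from \citet{gugu15}, for the effect of compounding on the Hellinger distance
and on two Kullback--Leibler-type divergences. None of these ingredients is
used below.

Several of our steps have precedents. The recursive inversion of
\eqref{eq:comp} is equivalent to inverting the recursion of \citet{panjer81};
it underlies the estimators of \citet{buchmann03,buchmann04} and is recalled in
\citet{gmm20}. Treating the numerator of the posterior by a test and the
denominator by prior mass goes back to \citet{schwartz65}, and \citet{kleijn21}
formulates this as a comparison of the true law of the data with a prior
predictive law. \citet{gine11} replace entropy bounds by concentration
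inequalities for an estimator. The closest relative of our second observation
is in \citet{reiss20}, where a one-sided prior mass condition is used to
recover the support boundary of a Poisson point process. What we add is the
reduction to $d+1$ frequencies and the use of monotonicity in the decompounding
problem.

For Bayesian decompounding when the jumps have a density, see \citet{gugu15}
and \citet{nickl19}. In that setting \citet{nguyen26} studies approximate
Bayesian computation based on trigonometric summaries and the frequency of
zeros.

\subsection{Outline}

Section~\ref{sec:asymptotics} contains the theorem and its complete proof.
Section~\ref{sec:outlook} records two by-products and the limits of the
argument.

\subsection{Notation}

We write $a_n\lesssim b_n$ if $a_n/b_n$ is bounded, and $a_n\asymp b_n$ if also
$b_n\lesssim a_n$. We put $\|\nu\|_1=\sum_k|\nu_k|$, and read inequalities
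between sequences coordinatewise. Under $\nu$ the sample has law $Q_\nu^n$, with
likelihood $L_\nu(z)=\prod_{i=1}^nq_\nu(z_i)$ for $z\in\N_0^n$. The posterior
corresponding to a prior $\Pi$ is
\[
\Pi(E\mid z)=\frac{\int_EL_\nu(z)\,\Pi(\dd\nu)}{\int L_\nu(z)\,\Pi(\dd\nu)} .
\]
The true L\'evy measure is $\nu_0=(\nu_{0k})$, its total mass is $\la_0>0$, and
$\ee_0$ is expectation under $Q_{\nu_0}^n$. The $\operatorname{Gamma}(a,b)$
distribution has shape $a>0$ and rate $b>0$.

\section{Frequentist asymptotics}\label{sec:asymptotics}

Following Section~5 of \citet{gmm20}, let $\Pi_n$ be the law of $\nu=\la p$
when
\begin{itemize}
\item $\la\sim\operatorname{Gamma}(a,b)$;
\item $(p_1,\ldots,p_{m_n})$ is independent of $\la$ and Dirichlet distributed
with parameter $(\alpha_1,\ldots,\alpha_{m_n})$;
\item $p_k=0$ for $k>m_n$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\nu_0$ have compact support, and let $\underline\alpha\le\alpha_k\le1$ for
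all $k\le m_n$, with a fixed $\underline\alpha>0$. Let $\gamma>1$, and let
$m_n\to\infty$ with $m_n=o(\log^{2\gamma-1}n)$. Then
\[
\ee_0\,\Pi_n\left(\|\nu-\nu_0\|_1\ge\frac{\log^\gamma n}{\sqrt n}
\,\middle\vert\,\Zn\right)\to0,\qquad n\to\infty .
\]
In particular, this posterior probability tends to zero in
$Q_{\nu_0}^n$-probability.
\end{thm}

\begin{rem}
This contains Theorem~1 of \citet{gmm20}. There the growth of $m_n$ is specified
in the proof, as $m_n\asymp\log n$, which meets our condition for every
$\gamma>1$. Their assumption $a\le1$ is not needed.
\end{rem}

From now on we fix $d\in\N$ such that $\nu_{0k}=0$ for $k>d$. This number enters
the proof only, not the prior.

\subsection{Basic posterior inequality via \texorpdfstring{$d+1$}{d+1}
frequencies}

We begin with a stability estimate that involves only finitely many values of
$q_\nu$.

\begin{lemma}\label{lem:stability}
There is a constant $c>0$, depending only on $\nu_0$ and $d$, such that every
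finite L\'evy measure $\nu$ on $\N$ satisfies
\[
D(\nu):=\max_{0\le k\le d}|q_\nu(k)-q_{\nu_0}(k)|
\ge c\min\{\|\nu-\nu_0\|_1,1\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comp},
\[
\la=-\log q_\nu(0),\qquad
\nu_k=\frac{q_\nu(k)}{q_\nu(0)}-\sum_{j=2}^k\frac{\nu^{*j}(k)}{j!},
\quad k\in\N .
\]
The last sum is a polynomial in $\nu_1,\ldots,\nu_{k-1}$. By induction on $k$,
the vector $(\la,\nu_1,\ldots,\nu_d)$ is therefore the image of
$(q_\nu(0),\ldots,q_\nu(d))$ under a fixed smooth map on
$(0,\infty)\times\rr^d$. This map is Lipschitz on the closed cube with centre
$(q_{\nu_0}(0),\ldots,q_{\nu_0}(d))$ and half-width $\delta=q_{\nu_0}(0)/2>0$.
Hence, for some $K>0$,
\[
|\la-\la_0|+\sum_{k\le d}|\nu_k-\nu_{0k}|\le KD(\nu)
\qquad\text{whenever }D(\nu)\le\delta .
\]
For such $\nu$, since $\nu\ge0$ and $\nu_0$ vanishes beyond $d$,
\[
\sum_{k>d}|\nu_k-\nu_{0k}|=\sum_{k>d}\nu_k
=(\la-\la_0)-\sum_{k\le d}(\nu_k-\nu_{0k})\le KD(\nu).
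\]
Thus either $D(\nu)>\delta$ or $\|\nu-\nu_0\|_1\le2KD(\nu)$, and we can take
$c=\min\{\delta,1/(2K)\}$.
\end{proof}

We will use the inequality of \citet{hoeffding63} in the following form: if
$S$ is binomial with parameters $n$ and $\theta$, then
$\Pr(|S/n-\theta|\ge t)\le2e^{-2nt^2}$ for all $t>0$. The prior enters our
bound only through the mass it gives to the one-sided neighbourhood
\[
B_n=\{\nu:\ \nu\ge\nu_0,\ \la\le\la_0+1/n\}.
\]

\begin{prop}\label{prop:basic}
Let $n\ge1$ and $\eps\in(0,1]$, and let $\Pi$ be any prior with $\Pi(B_n)>0$.
With $c$ as in Lemma~\ref{lem:stability},
\[
\ee_0\,\Pi\left(\|\nu-\nu_0\|_1\ge\eps\mid\Zn\right)
\le2(d+1)\left(1+\frac{e}{\Pi(B_n)}\right)e^{-c^2n\eps^2/2}.
\]
\end{prop}

\begin{proof}
If $\nu\in B_n$, then $\nu^{*j}\ge\nu_0^{*j}$ for all $j$, so that
\eqref{eq:comp} gives $q_\nu\ge e^{-1/n}q_{\nu_0}$ and
$L_\nu\ge e^{-1}L_{\nu_0}$. Consequently,
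\begin{equation}\label{eq:denominator}
\int L_\nu(z)\,\Pi(\dd\nu)\ge e^{-1}\,\Pi(B_n)\,L_{\nu_0}(z)
\qquad\text{for every }z\in\N_0^n .
\end{equation}
In particular, the posterior is well defined whenever $L_{\nu_0}(z)>0$.

Write $\widehat q_z(k)=n^{-1}\#\{i:z_i=k\}$, and for each $\nu$ define
\[
A_\nu=\Big\{z\in\N_0^n:\ \max_{0\le k\le d}|\widehat q_z(k)-q_\nu(k)|
\ge c\eps/2\Big\}.
\]
Hoeffding's inequality and a union bound give
\[
Q_\nu^n(A_\nu)\le\eta:=2(d+1)e^{-c^2n\eps^2/2}\qquad\text{for every }\nu .
\]
If $\|\nu-\nu_0\|_1\ge\eps$, then $D(\nu)\ge c\eps$ by
Lemma~\ref{lem:stability}, so by the triangle inequality every
$z\notin A_{\nu_0}$ lies in $A_\nu$. Using this, and then
\eqref{eq:denominator} and Tonelli's theorem, we obtain
\begin{align*}
\ee_0\,\Pi\left(\|\nu-\nu_0\|_1\ge\eps\mid\Zn\right)
&\le Q_{\nu_0}^n(A_{\nu_0})+\sum_{z:\,L_{\nu_0}(z)>0}L_{\nu_0}(z)\,
\frac{\int\ind_{A_\nu}(z)L_\nu(z)\,\Pi(\dd\nu)}{\int L_\nu(z)\,\Pi(\dd\nu)}\\
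&\le\eta+\frac{e}{\Pi(B_n)}\int Q_\nu^n(A_\nu)\,\Pi(\dd\nu)\\
&\le\eta+\frac{e\,\eta}{\Pi(B_n)} .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Prior mass}

\begin{lemma}\label{lem:mass}
There is a constant $\kappa>0$, not depending on $n$, such that
$\Pi_n(B_n)\ge(\kappa/(nm_n))^{m_n}$ whenever $m_n\ge d$.
\end{lemma}

\begin{proof}
Put $m=m_n$ and let $g$ be the $\operatorname{Gamma}(a,b)$ density. The change
of variables $(\la,p_1,\ldots,p_{m-1})\mapsto(\nu_1,\ldots,\nu_m)$ has Jacobian
$\la^{m-1}$, so the prior density of $(\nu_1,\ldots,\nu_m)$ is
\[
\frac{g(\la)}{\la^{m-1}}\,\Gamma\Big(\sum_{k=1}^m\alpha_k\Big)
\prod_{k=1}^m\frac{p_k^{\alpha_k-1}}{\Gamma(\alpha_k)} .
\]
Since $\underline\alpha\le\alpha_k\le1$, we have $p_k^{\alpha_k-1}\ge1$ and
$\Gamma(\alpha_k)=\Gamma(1+\alpha_k)/\alpha_k\le1/\underline\alpha$. Moreover,
$\Gamma\ge1/2$ on $(0,\infty)$, and $g$ has a positive minimum $g_*$ on
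$[\la_0,\la_0+1]$. For $\la$ in this interval the density is thus at least
$(g_*/2)(\underline\alpha/(\la_0+1))^m\ge\kappa^m$, where
$\kappa=\min\{g_*/2,1\}\,\underline\alpha/(\la_0+1)$.

Now consider the cube
\[
\nu_{0k}<\nu_k<\nu_{0k}+\frac1{nm},\qquad k=1,\ldots,m,
\]
of volume $(nm)^{-m}$. As $m\ge d$, on this cube we have $\nu\ge\nu_0$ and
$\la_0<\la<\la_0+1/n$. So the cube lies in $B_n$, and the density on it is at
least $\kappa^m$.
\end{proof}

\subsubsection{Using the bound in Proposition~\ref{prop:basic}}

Take $\eps_n=\log^\gamma n/\sqrt n$. For all large $n$ we have $\eps_n\le1$ and
$d\le m_n\le n$, so Lemma~\ref{lem:mass} gives
$\log(1/\Pi_n(B_n))\lesssim m_n\log n$. By Proposition~\ref{prop:basic} there is
then a constant $C$ such that, for all large $n$,
\begin{equation}\label{eq:final}
\ee_0\,\Pi_n\left(\|\nu-\nu_0\|_1\ge\eps_n\mid\Zn\right)
\le\exp\left(Cm_n\log n-\tfrac12c^2n\eps_n^2\right).
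\end{equation}
Here $n\eps_n^2=\log^{2\gamma}n$, whereas $m_n\log n=o(\log^{2\gamma}n)$. The
right-hand side therefore tends to zero, and Markov's inequality gives the
convergence in probability. \qed

\section{Outlook}\label{sec:outlook}

The proof gives slightly more than Theorem~\ref{thm:main}. The derivation of
\eqref{eq:final} applies to any sequence $\eps_n\in(0,1]$, with the same $C$.
For $m_n\asymp\log n$ we may therefore take $\eps_n=M\log n/\sqrt n$ with a
large constant $M$, which reaches the endpoint $\gamma=1$.

It also covers the hierarchical prior that \citet{gmm20} use in their
computations, taken with a deterministic truncation level $m=m_n$. In that prior
the $\nu_k$, $k\le m$, are conditionally independent
$\operatorname{Gamma}(a,1/\beta_k)$ variables, and the $\beta_k$ are independent
inverse Gamma variables given a common, exponentially distributed scale. The
scale and all the $\beta_k$ lie in $[1,2]$ with probability at least $\rho^m$,
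for some $\rho>0$. On this event, and for $a\le1$, the conditional density of
each $\nu_k$ is bounded below on $(0,\la_0+1]$ by a positive constant. The same
cube then proves Lemma~\ref{lem:mass}, and the conclusion of
Theorem~\ref{thm:main} follows.

Compactness of the support of $\nu_0$ was used twice: to express the error
beyond $d$ through the total mass, and to place the cube inside $B_n$. Like the
original proof, ours does not treat L\'evy measures with unbounded support, and
it does not remove the logarithmic factor from the rate.

\end{document}
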